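\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hc}{\mathsf{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
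\DeclareMathOperator{\Spec}{Spec}

\title[Integrals of motion in the Yang--Mills chiral algebra]{Integrals of motion in the Yang--Mills chiral algebra and the exponents of affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The holomorphic twist of pure $\mathcal N=1$ Yang--Mills theory is an interacting chiral algebra on $\mathbb A^2$. For every simple Lie algebra $\g$ we compute its cohomology in ghost number at most two, in all weights and to all loop orders. There is one class of ghost number two for each exponent of the affine Lie algebra $\widehat\g$. These classes come from an infinite family of commuting local integrals of motion, which we classify. The leading terms of the integrals are the invariant polynomial solutions of a Knizhnik--Zamolodchikov equation. In the simply laced case they include the flat coordinates of K.~Saito.
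\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Gui, Wang and Williams \cite{GWW} gave an explicit model for the chiral algebras of Beilinson and Drinfeld \cite{BD} on affine space of any dimension. Their main examples are free fields, on which they realize central extensions of the higher current algebras of \cite{FHK} and of the higher Witt algebra; see also \cite{GW}. A basic reason to want such a model is that it should make \textit{interacting} holomorphic field theories computable. The goal of this paper is to carry out such a computation for gauge theory, for all gauge groups at once.

Let $\g$ be a simple Lie algebra. The holomorphic twist of pure $\mathcal N=1$ Yang--Mills theory is holomorphic BF theory on $\C^2$ \cite{Co}. Its local operators form the algebra $A$ of differential polynomials in two $\g$-valued fields, an even field $b$ and an odd ghost $c$. The differential is a sum over loop orders,
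\[
Q=Q_0+Q_1+Q_2+\cdots .
\]
Here $Q_0$ is the Chevalley--Eilenberg differential of $\g[[z,w]]$, and $Q_k$ is a differential operator whose coefficients are $k$-loop Feynman integrals. The cohomology is graded by ghost number and by \textit{weight}, where $b$ has weight $1$, $c$ has weight $0$ and a derivative has weight $\frac12$.

The study of this cohomology was begun by Budzik, Gaiotto, Kulp, Williams, Wu and Yu \cite{BGKWWY}. They treated $\mathfrak{sl}_N$ in the planar limit. At finite rank they used a computer, reaching fourteen derivatives for $\mathfrak{sl}_2$ and five for $\mathfrak{sl}_3$. They also found that translations become exact at one loop, which they called \textit{holomorphic confinement}. Formulas for $Q_1$ appear in \cite{BK}, and formulas for all the $Q_k$ in the recent work of Li, Liu and Chang \cite{LLC}. The formulas do not by themselves determine the cohomology, and the higher terms cannot be ignored: \cite{LLC} exhibits classes in related gauge theories that are first lifted at three loops.

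Our main result determines the cohomology in ghost number at most two. Let $e_1,\dots,e_r$ be the exponents of $\g$, and let $\hc$ and $\hc^\vee$ be its Coxeter and dual Coxeter numbers.

\begin{thm*}[See Theorem \ref{thm:main}]
For every simple Lie algebra $\g$ we have $H^0(A,Q)=\C$ and $H^1(A,Q)=0$, and the weight spaces of $H^2(A,Q)$ have dimensions
\[
\sum_n \dim H^2(A,Q)_n\,x^n=\frac{x^{e_1}+\dots+x^{e_r}}{1-x^{\hc}} .
\]
\end{thm*}

The weights $e_i+k\hc$, $k\geq0$, are the exponents of the affine Lie algebra $\widehat\g$. The class of weight one is the glueball operator $(\partial_zc,\partial_wc)$. For $E_8$, as an example, there is exactly one class in each positive weight prime to $30$.

The affine exponents are also the spins of the local integrals of motion of the Drinfeld--Sokolov hierarchies and of their quantizations \cite{DS,FF}. They have the same meaning here. Call a local functional of $b$ an \textit{integral of motion} if it is annihilated by $Q$.

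\begin{thm*}[See Theorem \ref{thm:main} and Corollary \ref{cor:commute}]
A homogeneous invariant polynomial $P$ of degree $n+1$ on $\g$ extends to an integral of motion
\[
I_P=\int\bigl(P(b)+\text{terms with derivatives}\bigr)
\]
if and only if its restriction to a Cartan subalgebra $\h$ satisfies
\begin{equation}\tag{$*$}\label{eq:intro}
\partial_x\partial_yP=\frac{n}{\hc^\vee}\sum_{\alpha>0}\frac{\alpha(x)\alpha(y)}{\alpha(b)}\,\partial_\alpha P,\qquad x,y\in\h .
\end{equation}
The extension is unique, and the $I_P$ span all integrals of motion. The number of independent solutions $P$ is the multiplicity of $n$ as an exponent of $\widehat\g$. All binary and higher brackets among the $I_P$ vanish.
\end{thm*}

Equation \eqref{eq:intro} is Dubrovin's equation for \textit{twisted periods} \cite{Du}. For simply laced $\g$ its invariant polynomial solutions were classified by M.~Feigin and Silantyev \cite{FS}, and those with $n<\hc$ are the flat coordinates of K.~Saito. So these coordinates are exactly the Casimirs of degree at most $\hc$ that are conserved in the quantum gauge theory.

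The proof has four parts. In section \ref{s:ym} we extend holomorphic confinement to all loop orders and use it to identify $H^2$ with the integrals of motion. In section \ref{s:cartan} we show that the one-loop differential, restricted to $\h$, is governed by a solution of the WDVV equations. This gives \eqref{eq:intro}, whose solutions we count in section \ref{s:leading}. The count is needed because the non-simply laced cases of \eqref{eq:intro} have unequal parameters and are not covered by \cite{FS}. The main step is section \ref{s:allorders}, where we prove that \textit{there is no obstruction beyond one loop}. The only loop integral that we need to know is the triangle of \cite{GWW}.

All statements are about the perturbative differential. We do not consider instanton corrections, and we do not compute the cohomology in ghost number three or more.

\subsection*{Conventions}
\begin{itemize}
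\item We work over $\C$. We write $G$ for the simply connected group of $\g$, $T$ for the torus with Lie algebra $\h$, and $W$ for the Weyl group. The invariant form gives long roots squared length $2$ and identifies $\h$ with $\h^*$. Thus $\sum_{\alpha>0}\alpha(x)\alpha=\hc^\vee x$ for $x\in\h$.
\item We fix generators $P_1,\dots,P_r$ of $\C[\g]^G=\C[\h]^W$, homogeneous of degrees $e_i+1$. We put $\fc=\h/W$, $\Delta=\prod_{\alpha>0}\alpha^2$ and $\h^{\reg}=\{\Delta\neq0\}$.
\item The coordinates on $\mathbb A^2$ are $z,w$. Subscripts denote total derivatives, and $\{X,Y\}=X_zY_w-X_wY_z$. An expression has \textit{bidegree} $(k,l)$ if each of its terms has $k$ derivatives in $z$ and $l$ in $w$. A \textit{$\partial$-derivation} is a derivation that commutes with $\partial_z$ and $\partial_w$.
\item We write $\int a$ for the class of $a$ modulo total derivatives, and $\delta a/\delta b$ for the variational derivative, which depends only on $\int a$. We use three standard facts \cite[\S5.4]{Ol}. If $a$ has degree $m$ in a field $b$, then $m\int a=\int(b,\delta a/\delta b)$. In positive degree, the Koszul complex of $\partial_z,\partial_w$ is exact except at its last term (the algebraic Poincar\'e lemma). A differential polynomial is a variational derivative if and only if its linearization is self-adjoint (the Helmholtz criterion).
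\end{itemize}

\section{The Yang--Mills chiral algebra}\label{s:ym}

\subsection{The free ghost system}
Choose an orthonormal basis $T_a$ of $\g$ and put
\[
A=\C[\partial^Ib^a]\otimes\Lambda[\partial^Ic^a],\qquad I\in\mathbb Z_{\geq0}^2 .
\]
This algebra is graded by the ghost number $p$ (the degree in $c$), the degree $m$ in $b$, and the number $N$ of derivatives. The weight is $m+N/2$, and $A^p$ denotes the part of ghost number $p$.

Let $\cF$ be the free ghost chiral algebra on $\mathbb A^2$ generated by $b$ and $c$ \cite[\S3.2]{GWW}. Its underlying left $\mathcal D$-module is $A[z,w]$. Its $k$-ary operation is a sum over graphs with $k$ vertices. An edge between distinct vertices $i,j$ contracts a $b$ with a $c$ and carries a derivative of the propagator $P_{ij}$. The product of the propagators is evaluated by the operation $\mu_k$ of the unit chiral algebra. We use the following results from \cite[\S\S2.4, 4.1, 4.4]{GWW}.
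\begin{enumerate}
\item[(F1)] The operation $\mu_k$ is translation invariant and $\mathrm{GL}_2$-equivariant. It vanishes unless there are exactly $2k-3$ edges. Graphs with a multiple edge give zero.
\item[(F2)] Suppressing volume forms, $\mu_2(P_{12})=1$ and $\mu_3(P_{1o}P_{12}P_{2o})=\frac12\lambda_1\wedge\lambda_2$.
\end{enumerate}

Taking de Rham cohomology in all variables gives an $L_\infty$ algebra $h(\cF)=\int A[z,w]$, in which ghost number $p$ sits in degree $p-1$. Taking it in all variables but the last makes $\cF$ an $L_\infty$ module over $h(\cF)$. The action is by $\mathcal D$-module maps, so it passes to the fiber $A$ at the origin. We denote all of these operations by $\ell_k$. In them $\lambda_i$ acts, up to a fixed sign, as the total derivative of what remains at the vertex $i$.

By (F1), $\ell_k$ lowers the total values of $p$ and $m$ by $2k-3$. On translation invariant inputs it raises the bidegree by $(k-2,k-2)$, by equivariance under the diagonal torus.

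\subsection{The interaction}
Put $S=\frac12\int(b,[c,c])\in h(\cF)$. The absence of anomalies for $S$ is well known; compare \cite[\S2.2]{LLC}. In the present language it reads as follows.

\begin{prop}
We have $\ell_k(S,\dots,S)=0$ for all $k$. In particular $S$ is a Maurer--Cartan element.
\end{prop}

\begin{proof}
For $k=2$ this is the Jacobi identity. Every edge uses one $b$, so a nonzero term has $2k-3\leq k$. For $k=3$ the only graphs are the two cyclically oriented triangles. By (F2) they give a multiple of
\[
\sum_{a,a',a''}\tr\bigl(\ad T_a\,(\ad T_{a'}\ad T_{a''}+\ad T_{a''}\ad T_{a'})\bigr)\int c^ac^{a'}_zc^{a''}_w .
\]
The trace vanishes because the operators $\ad T_a$ are skew.
\end{proof}

\begin{defn}
The \textit{Yang--Mills chiral algebra} is the twist of $\cF$ by $S$. Its differential acts on $A$ by
\[
Q=\sum_{k\geq0}Q_k,\qquad Q_k=\frac1{(k+1)!}\,\ell_{k+2}(S,\dots,S,-).
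\]
\end{defn}

The operator $Q_k$ raises $p$ by one, lowers $m$ by $k$ and raises the bidegree by $(k,k)$. So the sum is finite on each element, $Q$ preserves weight, and $Q^2=0$. Each $Q_k$ commutes with $\partial_z$, $\partial_w$ and $G\times\mathrm{SL}_2$. After changing the sign of $S$ if necessary, $Q_0$ is the $\partial$-derivation with
\[
Q_0b=-[c,b],\qquad Q_0c=-\tfrac12[c,c].
\]

\begin{lem}\label{lem:Q1}
The operator $Q_1$ is a linear combination of operators
\[
\sum_{a,a'}\bigl([\partial^I\phi_1,T_a],[\partial^J\phi_2,T_{a'}]\bigr)\,
\frac{\partial^2}{\partial(\partial^K\phi_3^a)\,\partial(\partial^L\phi_4^{a'})},\qquad\phi_i\in\{b,c\}.
\]
There is a constant $\kappa\neq0$ such that, for every polynomial $P$ in the undifferentiated field $b$,
\begin{equation}\label{eq:Q1P}
Q_1P=\kappa\sum_{a,a'}\partial_a\partial_{a'}P\,\Bigl(([b_z,T_a],[c_w,T_{a'}])-([b_w,T_a],[c_z,T_{a'}])\Bigr).
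\end{equation}
\end{lem}

\begin{proof}
The only graph is the triangle. Each copy of $S$ has one leg contracted with the input, one leg contracted with the other copy, and one free leg. This proves the first claim. If the input is $P(b)$, its two edges use a ghost from each copy of $S$, and the free legs are one $b$ and one $c$. The two ways to distribute them are exchanged by the symmetry of $\ell_3$ and contribute equally. No propagator is differentiated, so (F2) gives \eqref{eq:Q1P}.
\end{proof}

Rescaling $b$ multiplies $Q_k$ by the $k$-th power of a constant. We use this to set $\kappa=-\frac12$.

\begin{rem}\label{rem:relative}
The physical operators of \cite{BGKWWY,LLC} form the subspace $A_{\mathrm{rel}}\subset A$ of $G$-invariants with no undifferentiated ghost. It is a subcomplex. Indeed, a graph for $Q_k$ has $2k+1$ edges, at most $k+1$ of which meet the input, so at most two legs of the copies of $S$ are free. If $k\geq1$ and a free leg were undifferentiated, we would get a nonzero $\mathrm{GL}_2$-map from $\det^k\otimes(\text{a polynomial representation})$ to a symmetric power of $\C^2$, which is impossible. By Hochschild--Serre, $H(A,Q_0)=H(\g)\otimes H(A_{\mathrm{rel}},Q_0)$. Hence $A/A_{\mathrm{rel}}$ has no cohomology in degrees $\leq2$, for $Q_0$ and therefore for $Q$. So our results hold equally for $A_{\mathrm{rel}}$.
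\end{rem}

\subsection{Holomorphic confinement and descent}
Identity \eqref{eq:QU} below, and its interpretation at one loop, are due to \cite{BGKWWY}.

\begin{prop}\label{prop:confinement}
The group $\mathrm{SL}_2$ acts trivially on $H(A,Q)$, and $\partial_z,\partial_w$ act by zero.
\end{prop}

\begin{proof}
Let $U=\frac12(b,b)$. Then $Q_0U=0$. The element $Q_2U$ is $G$-invariant and linear in $c$ with no $b$, so it vanishes, and $Q_kU=0$ for $k>2$. By \eqref{eq:Q1P},
\begin{equation}\label{eq:QU}
QU=\hc^\vee\bigl((b_z,c_w)-(b_w,c_z)\bigr).
\end{equation}
Hence $Q\int zw\,U=\hc^\vee\xi$ in $h(\cF)$, where $\xi=\int(b,zc_z-wc_w)$.

For $x\in h(\cF)$ consider the operator $K_x=\sum_j\frac1{j!}\ell_{j+2}(S,\dots,S,x,-)$ on $A$. The $L_\infty$ module relations give $[Q,K_x]=\pm K_{Qx}$, so $K_\xi$ is a null-homotopic chain map. Its term with $j=0$ is $\pm\mathsf H$, where $\mathsf H$ generates the diagonal torus of $\mathrm{SL}_2$. The other terms commute with $\mathsf H$ and lower $m$. Thus $K_\xi$ is invertible on every eigenspace of $\mathsf H$ with nonzero eigenvalue, and these eigenspaces are acyclic. Both claims follow, since $\partial_z$ and $\partial_w$ shift the eigenvalue.
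\end{proof}

\begin{defn}
Let $L=A/(\C+\partial_zA+\partial_wA)$. The space of \textit{integrals of motion} is $\cI=H^0(L,Q)$. We write $\cI_n$ for its part of weight $n+1$.
\end{defn}

\begin{cor}\label{cor:descent}
We have $H^0(A,Q)=\C$, $H^1(A,Q)=0$ and $H^2(A,Q)_n\cong\cI_n$.
\end{cor}

\begin{proof}
The constants are a direct summand of the complex $A$. Put $\bar A=A/\C$ and $A'=\partial_z\bar A+\partial_w\bar A$. The algebraic Poincar\'e lemma gives exact sequences of complexes
\[
0\to\bar A\to\bar A\oplus\bar A\to A'\to0,\qquad 0\to A'\to\bar A\to L\to0 .
\]
The map $\bar A\to\bar A\oplus\bar A$ is zero on cohomology by Proposition \ref{prop:confinement}. It is also injective on $H^0$, so $H^0(\bar A)=0$. Then $H^1(\bar A)\cong H^0(A')\subset H^0(\bar A)=0$. Finally $H^0(L)\cong H^1(A')\cong H^2(\bar A)$. This isomorphism removes two derivatives, so it lowers the weight by one.
\end{proof}

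\section{Restriction to the Cartan subalgebra}\label{s:cartan}

Let $A_\h$ be the algebra of differential polynomials in $\h$-valued fields $b,c$, and let $\res\colon A\to A_\h$ be the restriction map. Since $\h$ is abelian, $\res\circ\,Q_0=0$. Let $Z^p\subset A^p$ be the space of $G$-invariant $Q_0$-cocycles.

\subsection{Tree-level cocycles}
Part (1) of the next lemma is known \cite{MS}; it comes for free with the proof of (2).

\begin{lem}\label{lem:tree}
\begin{enumerate}
\item $Z^0$ is the polynomial algebra on the $\partial^IP_i(b)$, and $\res$ is injective on it.
\item If $a\in A^1$ satisfies $Q_0a=0$ and $\res a=0$, then $a\in Q_0A^0$.
\item If $a\in Z^1$, then $a$ contains no undifferentiated ghost, and $(\nabla P_i,\delta a/\delta c)\in Z^0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $JY$ for the scheme of jets of maps $(\mathbb A^2,0)\to Y$ of a fixed large order. Let $\Sigma\cong\fc$ be a Kostant slice. The regular locus $\g^{\reg}$ has complement of codimension three, and $G\times\Sigma\to\g^{\reg}$ is smooth and surjective \cite{Ko}. Hence the same holds for $J\g^{\reg}\subset J\g$ and for
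\[
\pi\colon JG\times J\Sigma\to J\g^{\reg}.
\]
So an invariant function on $J\g$ is determined by its restriction to $J\Sigma\cong J\fc$. Since $JG\cdot J\h^{\reg}$ is the dense open set $\{\Delta\neq0\}$, (1) follows.

For (2), view $a$ as a $1$-cocycle of $\operatorname{Lie}JG$ with values in $\C[J\g]$. The group $JG$ is simply connected with perfect Lie algebra, so every locally finite module over this Lie algebra is a rational $JG$-module. Applying this to the extension defined by $a$, we integrate $a$ to a regular function $\mathbf a$ on $JG\times J\g$ with
\[
\mathbf a(g'g,x)=\mathbf a(g',gx)+\mathbf a(g,x).
\]
For $x\in J\h^{\reg}$ the stabilizer is the connected group $JT$. On it $\mathbf a(-,x)$ is an additive character, whose differential vanishes because $\res a=0$. By conjugation, $\mathbf a$ vanishes on the stabilizers of all points of $\{\Delta\neq0\}$.

The stabilizers of the points of $J\Sigma$ form the scheme $\pi^{-1}(J\Sigma)$. It is smooth over $J\Sigma$, so its part over $\{\Delta\neq0\}$ is dense, and $\mathbf a$ vanishes on all of it. Thus $\mathbf a$ is constant on the fibers of $\pi$. It descends to a regular function $f$ on $J\g^{\reg}$, which extends to $J\g$. Then $\mathbf a(g,x)=f(gx)-f(x)$, so $a$ is a coboundary.

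For (3), let $\iota_x$ be the derivative with respect to the undifferentiated ghost in the direction $x\in\g$. Cartan's formula gives $Q_0\iota_xa=0$. So $x\mapsto\iota_xa$ is an equivariant map from $\g$ to the trivial representation $Z^0$, and it vanishes. Next adjoin an even scalar field $\varphi$ with $Q_0\varphi=0$. The odd $\partial$-derivation $\iota$ with $\iota c=\varphi\nabla P_i(b)$ and $\iota b=\iota\varphi=0$ anticommutes with $Q_0$, because $\nabla P_i$ is equivariant and commutes with $b$. Hence $\delta(\iota a)/\delta\varphi=(\nabla P_i,\delta a/\delta c)$ is $Q_0$-closed.
\end{proof}

From now on we identify $Z^0$ with its image in $A_\h$. To pass from functionals back to operators we use the section
\begin{equation}\label{eq:sigma}
\sigma\Bigl(\int a\Bigr)=\frac1m\Bigl(b,\frac{\delta a}{\delta b}\Bigr),
\end{equation}
defined in degree $m>0$. It commutes with $G$ and with $\res$. It also commutes with $Q_0$. Indeed, $(b,\delta a/\delta b)=\delta(E_\varphi a)/\delta\varphi$, where $E_\varphi$ is the $\partial$-derivation $b\mapsto\varphi b$, $c\mapsto0$, and $E_\varphi$ commutes with $Q_0$.

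\subsection{The one-loop differential and the WDVV equations}
For $b\in\h^{\reg}$ define a commutative product on $\h$ by
\begin{equation}\label{eq:product}
x*y=\sum_{\alpha>0}\frac{\alpha(x)\alpha(y)}{\alpha(b)}\,\alpha .
\end{equation}
Its unit is $b/\hc^\vee$. The trilinear form $(x*y,y')$ is symmetric, being the third derivative of $\frac12\sum_{\alpha>0}\alpha^2\log\alpha$. The following lemma says that this function solves the WDVV equations \cite{MG,Ve}.

\begin{lem}\label{lem:wdvv}
The product \eqref{eq:product} is associative. For real $b$ the algebra is isomorphic to $\C^r$.
\end{lem}

\begin{proof}
Let $\pi_\alpha(x)=\alpha(x)\alpha$, a multiple of $1-s_\alpha$. For a plane $\Pi$, the sum of the $\pi_\beta$ over the positive roots $\beta\in\Pi$ commutes with $s_\alpha$, hence with $\pi_\alpha$, for every root $\alpha\in\Pi$. This is the standard criterion \cite[\S2]{CHL} for the form $\Omega=\sum_{\alpha>0}\pi_\alpha\,d\log\alpha$ to satisfy $\Omega\wedge\Omega=0$. So the operators $x*$ commute, which gives associativity. For real $b$ and $x$ they are real symmetric, hence simultaneously diagonalizable.
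\end{proof}

Put $B=A_\h[\Delta(b)^{-1}]$, graded by ghost number. Although $Q_1$ has order two, it acts on tree-level cocycles through a derivation of $B$.

\begin{prop}\label{prop:D}
There is an odd $\partial$-derivation $D$ of $B$, of ghost number one, such that
\[
Db=b_z*c_w-b_w*c_z,\qquad D^2b=0,
\]
and $\res(Q_1a)=D(\res a)$ for all $a\in Z^0\oplus Z^1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Q1}, the operator $\res\circ\,Q_1$ differentiates only in the directions of root vectors. The first derivatives of a $T$-invariant element in these directions restrict to zero. Hence $\res\circ\,Q_1$ satisfies the Leibniz rule on $T$-invariants. If $a\in Z^1$ and $\res a=0$, then $a=Q_0f$ by Lemma \ref{lem:tree}, and $\res Q_1a=-\res Q_0Q_1f=0$. So the formula $D(\res a)=\res Q_1a$ defines $D$ on $Z^0\oplus\res Z^1$. We extend it by the Leibniz rule after inverting $\Delta$.

Let $B^1_+$ be the $B^0$-span of the differentiated ghosts. The map $\h^{\reg}\to\fc$ is \'etale and Galois onto its image, so $Z^0[\Delta^{-1}]=(B^0)^W$. The elements $(\nabla P_i,c_z)$ and $(\nabla P_i,c_w)$ lie in $Z^1$, and their restrictions and the derivatives of these generate $B^1_+$. With Lemma \ref{lem:tree}(3) this gives $(\res Z^1)[\Delta^{-1}]=(B^1_+)^W$. By \'etale base change $D$ extends uniquely to $B^0\oplus B^1_+$. By uniqueness it still commutes with $\partial_z$ and $\partial_w$. Since $\partial_wD(c_z)=\partial_zD(c_w)$, the algebraic Poincar\'e lemma provides an element $Dc$ with these derivatives. This defines $D$ on $B$.

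Let $P$ be an invariant polynomial. At $b\in\h^{\reg}$ its Hessian acts on the root vector $E_\alpha$ by the scalar $\alpha(\nabla P)/\alpha(b)$, by the equivariance of $\nabla P$. If $(E_\alpha,E_{-\alpha})=1$, then $([x,E_\alpha],[y,E_{-\alpha}])=-\alpha(x)\alpha(y)$ for $x,y\in\h$. So \eqref{eq:Q1P} becomes
\[
DP=\sum_{\alpha>0}\frac{\alpha(\nabla P)}{\alpha(b)}\{\alpha(b),\alpha(c)\}=(\nabla P,\;b_z*c_w-b_w*c_z).
\]
Moreover $Q_1P\in Z^1$, so $D^2P=\res Q_1^2P=-\res(Q_0Q_2P+Q_2Q_0P)=0$. The vectors $\nabla P_i$ span $\h$, and the formulas for $Db$ and $D^2b$ follow.
\end{proof}

Define an operator on $\h\otimes B^0$ by
\[
\sM\psi=b_w*\psi_z-b_z*\psi_w .
\]
Integrating by parts, and using $\partial_z(\alpha(b_w)/\alpha(b))=\partial_w(\alpha(b_z)/\alpha(b))$, we find
\begin{equation}\label{eq:DM}
\int Df=\int\Bigl(c,\sM\frac{\delta f}{\delta b}\Bigr),\qquad f\in B^0 .
\end{equation}

The next observation will be used several times. The \textit{order} of an expression is the highest order of a derivative on which it depends.

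\begin{lem}\label{lem:symbol}
Let $X$ be a function of the jets of finitely many even fields, one of which is $v$. If $X$ has order $j\geq1$, then $\{v,X\}$ has order $j+1$. If $\psi$ has order $j\geq1$, then $\sM\psi$ has order $j+1$. In particular both are nonzero.
\end{lem}

\begin{proof}
For a field $\phi$, form the symbol $\sum_{|I|=j}\lambda^I\,\partial X/\partial(\partial^I\phi)$ in variables $\lambda=(\lambda_z,\lambda_w)$. The symbol of $\{v,X\}$ in order $j+1$ is obtained from it by multiplying by $v_z\lambda_w-v_w\lambda_z$. For $\sM$ one applies the operator $(b_w\lambda_z-b_z\lambda_w)*$ instead. It is generically invertible because the algebra has a unit.
\end{proof}

\section{Leading terms and twisted periods}\label{s:leading}

\subsection{The one-loop condition}

\begin{defn}
For an integer $n\geq1$, let $\cT_n$ be the space of $P\in\C[\h]^W$, homogeneous of degree $n+1$, such that
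\begin{equation}\label{eq:period}
\partial_x\nabla P=\nu\,x*\nabla P\quad\text{for all }x\in\h,\qquad\nu=n/\hc^\vee .
\end{equation}
For all other $n\in\frac12\mathbb Z$ put $\cT_n=0$.
\end{defn}

This is equation \eqref{eq:intro} of the introduction.

\begin{prop}\label{prop:leading}
For an invariant polynomial $P$ of degree $n+1$, we have $\int DP=0$ if and only if $P\in\cT_n$. Taking the term without derivatives defines an injective map $\cI_n\to\cT_n$.
\end{prop}

\begin{proof}
Let $H$ be the Hessian of $P$ on $\h$. By \eqref{eq:DM}, $\int DP=0$ means $y*Hx=x*Hy$ for all $x,y$. Putting $y=b$ and using $Hb=n\nabla P$ gives \eqref{eq:period}. The converse follows from associativity.

Let $0\neq I\in\cI_n$, and let $I_N$ be its nonzero component with the fewest derivatives. Then $Q_0I_N=0$ and $Q_1I_N+Q_0I_{N+2}=0$. So $f=\sigma(I_N)$ is a nonzero element of $Z^0$ with $\int Df=0$. Regard $f$ as an element of $A_\h$ and put $\psi=\delta f/\delta b$. Then $\sM\psi=0$, and $\psi\neq0$ because $f=\sigma(\int f)$. Lemma \ref{lem:symbol} forces $N=0$. Thus $f$ is an invariant polynomial, and it lies in $\cT_n$.
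\end{proof}

\subsection{Counting polynomial solutions}

\begin{prop}\label{prop:count}
For $n\geq1$, the dimension of $\cT_n$ is the number of $i$ with $e_i\equiv n\pmod{\hc}$.
\end{prop}

For simply laced $\g$ this is a theorem of \cite{FS}. The proof below applies to all types. It rests on the familiar fact that the monodromy of \eqref{eq:period} is generated by complex reflections \cite{CHL}. We give the argument because we need it at the special values of $\nu$ where the monodromy is reducible.

\begin{proof}
Consider the flat $W$-equivariant connection $d-\nu\Omega$ on $\h^{\reg}\times\h$, with $\Omega$ as in Lemma \ref{lem:wdvv}. Let $V_\nu$ be its space of flat sections on the fundamental chamber. These sections are homogeneous of degree $\nu\hc^\vee$. Half-turns around the walls of the simple roots $\alpha_i$ give operators $\tau_i$ on $V_\nu$. They satisfy the braid relations and generate the monodromy on $\h^{\reg}/W$ \cite{Br}. They are holomorphic in $\nu$, and $\tau_i=s_i$ for $\nu=0$.

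Assume $\nu>0$. Along the wall of $\alpha$ the exponents are $\nu|\alpha|^2$, in the direction of $\alpha$, and $0$ on $\alpha^\perp$. So a single-valued flat section has no poles, and it is a polynomial. Its Jacobian matrix is symmetric, so it is a gradient. Thus for $\nu=n/\hc^\vee$ the space $\cT_n$ is the space of vectors fixed by all the $\tau_i$.

\textit{A basis.} The largest exponent is never resonant. So there is a solution $v_i\in V_\nu$, unique up to scale, of the form $\alpha_i(b)^{\nu|\alpha_i|^2}$ times a function holomorphic across the $i$-th wall. It can be chosen continuous in $\nu$, and
\[
\tau_iv_i=-e^{2\ii\theta_i}v_i,\qquad\theta_i=\tfrac12\pi\nu|\alpha_i|^2 .
\]
For $-\nu$ the largest exponent is $0$. So the solutions holomorphic across the $i$-th wall form a hyperplane $U_i\subset V_{-\nu}$. Such a solution is determined by its value at a point of the wall, which lies in $\alpha_i^\perp$. Hence $\tau_i$ fixes $U_i$ pointwise.

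The invariant form gives a perfect pairing of $V_\nu$ with $V_{-\nu}$, preserved by the $\tau_i$. Letting $b$ approach the wall shows that $U_i=v_i^\perp$. Therefore $(\tau_i-1)V_\nu\subset\C v_i$. An element of $\bigcap_iU_i$ is single-valued, equivariant and without poles, and it has negative degree. So $\bigcap_iU_i=0$, and the $v_i$ form a basis of $V_\nu$. Writing $(\tau_i-1)v_j=a_{ij}v_i$, we conclude that $\dim\cT_n$ is the corank of the matrix $(a_{ij})$.

\textit{The matrix.} We have $a_{ii}=-1-e^{2\ii\theta_i}$. Let $m_{ij}$ be the order of $s_is_j$. If $m_{ij}=2$, then $(\tau_i-1)(\tau_j-1)$ has image in $\C v_i\cap\C v_j=0$. So $a_{ij}a_{jj}=0$, and $a_{ij}=0$ for all $\nu>0$ by continuity.

Suppose $m_{ij}\geq3$. The product $a_{ij}a_{ji}=\tr\bigl((\tau_i-1)(\tau_j-1)\bigr)$ is an entire function of $\nu$, nonzero at $\nu=0$. So for small $\nu$ the plane spanned by $v_i,v_j$ is irreducible under $\tau_i,\tau_j$, and the central element $(\tau_i\tau_j)^{m_{ij}}$ acts on it by a scalar. By continuity from $\nu=0$, the eigenvalues of $\tau_i\tau_j$ on this plane are $e^{\ii(\theta_i+\theta_j)\pm2\pi\ii/m_{ij}}$. Its trace there is $a_{ij}a_{ji}-e^{2\ii\theta_i}-e^{2\ii\theta_j}$. This determines $a_{ij}a_{ji}$ for small $\nu$, hence for all $\nu>0$.

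In terms of $C_{ij}=-e^{-\ii\theta_i}a_{ij}$, the entries for non-adjacent $i,j$ vanish, and for adjacent $i,j$ we have
\begin{equation}\label{eq:cartan}
C_{ii}=2\cos\theta_i,\qquad C_{ij}C_{ji}=2\cos(\theta_i-\theta_j)+2\cos(2\pi/m_{ij}).
\end{equation}
This is a form of the deformed Cartan matrix of \cite{FR}. Its corank is computed in Appendix \ref{app:det}.
\end{proof}

\section{Integrals of motion to all loop orders}\label{s:allorders}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $\g$ be a simple Lie algebra. Every $P\in\cT_n$ is the leading term of a unique integral of motion $I_P\in\cI_n$. Consequently
\[
H^0(A,Q)=\C,\qquad H^1(A,Q)=0,\qquad H^2(A,Q)_n\cong\cI_n\cong\cT_n,
\]
and
\[
\sum_n\dim H^2(A,Q)_n\,x^n=\frac{x^{e_1}+\dots+x^{e_r}}{1-x^{\hc}} .
\]
\end{thm}

\begin{cor}\label{cor:commute}
Let $I_1,I_2,\dots$ be a homogeneous basis of $\cI$, and let $t_1,t_2,\dots$ be formal parameters of degree two. All $S$-twisted brackets among the $I_j$ vanish, and $S+\sum_jt_jI_j$ is a Maurer--Cartan element. Thus the Yang--Mills chiral algebra belongs to a family with one parameter for each exponent of $\widehat\g$.
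\end{cor}

\begin{proof}
A bracket of $i$ integrals with any number of copies of $S$ has ghost number $3-2i$, so it vanishes for $i\geq2$. The terms with $i=1$ add up to $QI_j=0$.
\end{proof}

\subsection{Example: the special linear algebras}
For $\mathfrak{sl}_2$, every power $(b,b)^j$ with $j\geq1$ satisfies \eqref{eq:period}, and $H^2$ has one class in each odd weight. For $\mathfrak{sl}_N$ the space $\cT_n$ vanishes if $N$ divides $n$. Otherwise, by \cite{FS}, it is spanned by
\[
\operatorname*{Res}_{x=\infty}\ \det(x-b)^{n/N}\,dx .
\]
For $n=1,2,3$ this gives multiples of
\[
\tr b^2,\qquad\tr b^3,\qquad\tr b^4-\frac3{2N}(\tr b^2)^2 .
\]
The second polynomial vanishes for $N=2$ and the third for $N=3$, as they should. In particular, at finite $N$ the conserved Casimirs are not single traces.

\subsection{Vanishing of the obstructions}
Theorem \ref{thm:main} will follow from the next statement.

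\begin{prop}\label{prop:vanishing}
Let $a\in Z^1$ have degree $m\geq1$ in $b$ and bidegree $(k,k)$, with $k\geq2$. Suppose that $\int D\res a=0$. Then there is $f\in Z^0$, of degree $m+1$ and bidegree $(k-1,k-1)$, such that $\int\res a=\int Df$.
\end{prop}

Put $g=\delta(\res a)/\delta c$. In view of \eqref{eq:DM}, we must solve the equation
\begin{equation}\label{eq:solve}
\sM\psi=g .
\end{equation}
We first solve it formally at one point. We then show that the solution is regular on $\h^{\reg}$, and finally that it extends across the walls.

Fix a real point $b_0\in\h^{\reg}$. Let $\widehat B$ be the algebra obtained from $B$ by expanding in power series in $v=b-b_0$.

\begin{lem}\label{lem:formal}
There is $\hat f\in\widehat B^0$ of bidegree $(k-1,k-1)$ such that $\psi=\delta\hat f/\delta b$ solves \eqref{eq:solve}.
\end{lem}

\begin{proof}
By Lemma \ref{lem:wdvv}, the algebra at $b_0$ has a basis of orthogonal idempotents. Let $v_i$ and $c_i$ be the components of $v$ and $c$ in this basis. Grade by the degree in $v$ and its derivatives. Then $D=d+(\text{terms raising the degree})$, where $dv_i=\{v_i,c_i\}$ and $dc_i$ does not involve $v$. Expanding $D^2b=0$ to lowest degree gives
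\[
0=d^2v_i=\{v_i,\;c_{i,z}c_{i,w}+dc_i\},\qquad\text{so}\quad dc_i=-c_{i,z}c_{i,w}.
\]

Let $g'$ be the component of $g$ of lowest degree. Since $D\int(c,g)=0$, we have $d\int(c,g')=0$. By Lemma \ref{lem:poisson} in the appendix, $\int(c,g')=\int df'$ for a differential polynomial $f'$ of the same degree and of bidegree $(k-1,k-1)$. The functional $\int(c,g)-\int Df'$ is again $D$-closed, because $D^2b=0$, and it begins in higher degree. Repeating this step gives $\hat f$.
\end{proof}

\begin{lem}\label{lem:regular}
The solution $\psi$ lies in $\h\otimes B^0$. It is $W$-equivariant and has degree $m$ in $b$.
\end{lem}

\begin{proof}
Write $\psi=\sum_j\psi_j$ and $g=\sum_jg_j$, where $j$ counts the differentiated fields in a monomial. Each $\psi_j$ is a formal function of the undifferentiated field $b$, with values in a finite-dimensional space $E_j$ of $\h$-valued polynomials in the derivatives. Decompose $\sM=\sM'+\sM''$, where $\sM'$ treats the undifferentiated field as a constant. Then \eqref{eq:solve} reads
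\[
\sM'\psi_j=g_{j+1}-\sM''\psi_{j-1}.
\]
Here $\sM'$ is a matrix of regular functions on $\h^{\reg}$, and $\sM''$ is a differential operator with regular coefficients.

We claim that $\sM'$ is injective on $E_j$ at every point of $\h^{\reg}$. At such a point choose a basis in which all the operators $x*$ are triangular. The diagonal entries are characters $\chi$ of a unital algebra, so they are nonzero linear forms. A nonzero element of the kernel would then have a nonzero component $X$ with $\{\chi(b),X\}=0$. This contradicts Lemma \ref{lem:symbol}, since $X$ has $2k-2>0$ derivatives.

As $\h^{\reg}$ is affine, $\sM'$ has a regular left inverse, and each $\psi_j$ is regular by induction. By Lemma \ref{lem:symbol}, $\psi$ is the only solution of its bidegree. So it inherits the equivariance and the degree of $g$.
\end{proof}

\begin{lem}\label{lem:walls}
We have $\psi=\sum_i\varphi_i\nabla P_i$ with $\varphi_i\in Z^0$.
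\end{lem}

\begin{proof}
By Lemma \ref{lem:regular} this holds with $\varphi_i\in Z^0[\Delta^{-1}]$. We must exclude a pole at the generic point of each component of the discriminant.

Fix a root $\alpha$ and put $e=\alpha/|\alpha|^2$. Write $b=se+y$ with $y\in\alpha^\perp$, and put $u=s^2$. Let $\cO$ be the local ring of $\h/\langle s_\alpha\rangle$ along the divisor $u=0$, and let $\cR$ be the polynomial ring over $\cO$ in the derivatives of $u$ and $y$. The map $\h/\langle s_\alpha\rangle\to\fc$ is \'etale at the generic point of this divisor. So $\cR=\cO\otimes_{\C[\fc]}Z^0$, and the $\nabla P_i$ form a basis of the module $\cO se\oplus(\cO\otimes\alpha^\perp)$. We may therefore write
\[
\psi=\varphi\,se+\chi,\qquad\varphi\in\cR[u^{-1}],\quad\chi\in\cR[u^{-1}]\otimes\alpha^\perp,
\]
and we must show that $\varphi$ and $\chi$ have no pole in $u$. By Lemma \ref{lem:tree}(3), $(x,\sM\psi)\in\cR$ for $x=se$ and for $x\in\alpha^\perp$.

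Let $F(x,x',x'')=(x*x',x'')$. This tensor is invariant under $s_\alpha$, and only the root $\alpha$ contributes a pole. Hence, for $x,x',x''\in\alpha^\perp$,
\[
sF(e,e,e)\in1+u\cO,\quad\omega(x):=F(e,e,x)\in\cO,\quad F(e,x,x')\in s\cO,\quad F(x,x',x'')\in\cO .
\]
We also have
\[
\{s,s\varphi\}=\tfrac12\{u,\varphi\},\qquad s\{s,\chi\}=\tfrac12\{u,\chi\},\qquad s\{y,s\varphi\}=u\{y,\varphi\}+\tfrac12\{y,u\}\varphi .
\]
Put $\eta=\frac12\{u,\chi\}+u\{y,\varphi\}+\frac12\{y,u\}\varphi$. Expanding $\sM\psi$ gives
\begin{align}
-(x,\sM\psi)&=F(y_z,\chi_w,x)-F(y_w,\chi_z,x)+\tfrac12\omega(x)\{u,\varphi\}+s^{-1}F(e,\eta,x),\label{eq:wall1}\\
-(se,\sM\psi)&=\tfrac12sF(e,e,e)\{u,\varphi\}+\omega(\eta)+sF(e,y_z,\chi_w)-sF(e,y_w,\chi_z).\label{eq:wall2}
\end{align}

Suppose that $\varphi$ and $\chi$ have poles of order at most $j\geq1$. Let $\varphi_0$ and $\chi_0$ be the classes of $u^j\varphi$ and $u^j\chi$ modulo $u$. The operator $\{u,-\}$ does not raise the order of a pole, so $\eta$ has a pole of order at most $j$. The coefficient of $u^{-j-1}$ in \eqref{eq:wall1} gives
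\[
F(\{y,u\},\chi_0,x)=0\quad\text{for all }x\in\alpha^\perp .
\]
On the wall, $F(y,x,x')=\hc^\vee(x,x')$ for $x,x'\in\alpha^\perp$. So the form $F(t,-,-)$ on $\alpha^\perp$ is nondegenerate for generic $t\in\alpha^\perp$, and in particular for $t=y_zu_w-y_wu_z$. Thus $\chi_0=0$.

Now the last two terms of \eqref{eq:wall2} have poles of order less than $j$. The coefficient of $u^{-j}$ in \eqref{eq:wall2} gives
\[
\{u,\varphi_0\}=(2j-1)\,\omega(\{y,u\})\,\varphi_0 .
\]
If $\varphi_0\neq0$, it has order at least one, because it has $2k-2>0$ derivatives. By Lemma \ref{lem:symbol} the left side then has higher order than the right side. So $\varphi_0=0$. By descending induction on $j$ there is no pole.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
The linearization of $\psi$ is self-adjoint, since this holds after expansion at $b_0$. As $\psi$ has degree $m$, it is the variational derivative of
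\[
f=\frac{(b,\psi)}{m+1}=\frac1{m+1}\sum_i(e_i+1)P_i\varphi_i .
\]
This element lies in $Z^0$ by Lemma \ref{lem:walls}, and $\int Df=\int(c,g)=\int\res a$ by \eqref{eq:DM}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Corollary \ref{cor:descent} and Propositions \ref{prop:leading} and \ref{prop:count}, it only remains to extend a given $P\in\cT_n$ to an integral of motion.

We construct, for each $k\geq1$, a $G$-invariant functional $I$ of weight $n+1$ with leading term $\int P$ such that
\[
QI=\gamma_k+\gamma_{k+1}+\cdots,
\]
where $\gamma_j$ has bidegree $(j,j)$, and hence degree $n+1-j$ in $b$. For $k=1$ take $I=\int P$. When $k=n+1$ we are done: the only possible term is linear in the derivatives of $c$, with constant coefficients, and its integral is zero.

Suppose that $I$ has been found for some $k\leq n$. The equation $Q^2I=0$ gives
\[
Q_0\gamma_k=0,\qquad Q_1\gamma_k+Q_0\gamma_{k+1}=0 .
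\]
So $a=\sigma(\gamma_k)$ lies in $Z^1$, and $\int D\res a=0$ by Proposition \ref{prop:D}. We claim that $\int\res a=\int Df$ for some $f\in Z^0$ of weight $n+1$ and bidegree $(k-1,k-1)$. For $k=1$ we take $f=0$, since $\int\res a=\int DP=0$ by Proposition \ref{prop:leading}. For $k\geq2$ this is Proposition \ref{prop:vanishing}.

The functional $\gamma=\gamma_k-\int Q_1f$ is $Q_0$-closed. Its restriction to $\h$ has zero variational derivative in $c$, so it vanishes already before $\Delta$ is inverted. Hence $\sigma(\gamma)$ is a $Q_0$-cocycle with zero restriction. By Lemma \ref{lem:tree}(2), $\sigma(\gamma)=Q_0f'$ for a differential polynomial $f'$. We may take $f'$ to be $G$-invariant, of weight $n+1$ and bidegree $(k,k)$. The functional
\[
I-\int(f+f')
\]
has the same leading term as $I$. Since $Q_0f=0$, its differential begins in bidegree $(k+1,k+1)$. This completes the induction. \qed

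\appendix

\section{Local cocycles of the Poisson algebra}\label{app:poisson}

This appendix proves the statement used in Lemma \ref{lem:formal}. Let $R$ be the ring of differential polynomials in even fields $v_1,\dots,v_r$. Adjoin odd fields $c_1,\dots,c_r$, and let $d$ be the odd $\partial$-derivation with
\[
dv_i=\{v_i,c_i\},\qquad dc_i=-c_{i,z}c_{i,w}.
\]
This is the Chevalley--Eilenberg differential for $r$ copies of the Poisson algebra of the plane, each acting on one function.

\begin{lem}\label{lem:poisson}
Let $g_1,\dots,g_r\in R$ have bidegree $(k,k)$ with $k\geq2$, and put $\gamma=\sum_i\int c_ig_i$. If $d\gamma=0$, then $\gamma=\int df$ for some $f\in R$.
\end{lem}

\begin{proof}
\textit{Step 1: $\int\varphi(v_i)g_i=0$ for every polynomial $\varphi$.} Let $\iota$ be the odd $\partial$-derivation that sends $c_i$ to $\varphi(v_i)$ and all other fields to zero. It anticommutes with $d$, since $\{v_i,\varphi(v_i)\}=0$ and $d\varphi(v_i)=\{\varphi(v_i),c_i\}=-\iota dc_i$. So $X=\varphi(v_i)g_i$ satisfies
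\[
0=d\iota\gamma=\int dX=-\sum_j\int c_j\Bigl\{v_j,\frac{\delta X}{\delta v_j}\Bigr\}.
\]
Each $\delta X/\delta v_j$ has bidegree $(k,k)$, so it vanishes by Lemma \ref{lem:symbol}. Hence $\int X=0$.

\textit{Step 2: $g_i=\{v_i,\psi_i\}$ for some $\psi_i\in R$.} Write $v=v_i$ and $R'=R[v_w^{-1}]$. We make a hodograph transformation, taking $z$ and $v$ as the independent variables. The new total derivatives are
\[
\partial_1=\partial_z-\frac{v_z}{v_w}\partial_w=-\frac1{v_w}\{v,-\},\qquad\partial_2=\frac1{v_w}\partial_w .
\]
Now $w$ is a dependent variable, with $\partial_1w=-v_z/v_w$ and $\partial_2w=1/v_w$. The ring $R'[w]$ is freely generated over $\C[v]$ by the $(\partial_1,\partial_2)$-jets of $w$ and of the other $v_j$, with $\partial_2w$ inverted.

Put $Y=g_i/v_w$. For $X\in R$ we have
\[
X_w/v_w=\partial_2X,\qquad X_z/v_w=\partial_1(X\,\partial_2w)-\partial_2(X\,\partial_1w).
\]
So Step 1 shows that $\varphi(v)Y$ is a total derivative in the new variables. Its variational derivative in $w$ therefore vanishes:
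\[
\sum_l(-\partial_2)^l\bigl(\varphi(v)\,\mathcal E_lY\bigr)=0,\qquad\mathcal E_l=\sum_j(-\partial_1)^j\frac{\partial}{\partial(\partial_1^j\partial_2^lw)} .
\]
Since $\varphi$ is arbitrary, $\mathcal E_lY=0$ for all $l$.

The expression $Y$ is homogeneous of degree $1-k\neq0$ in $w$ and its derivatives. Euler's identity and integration by parts in $\partial_1$ give
\[
(1-k)Y\equiv\sum_l(\partial_2^lw)\,\mathcal E_lY=0\pmod{\partial_1(R'+wR')}.
\]
Thus $Y=\partial_1(\Psi+w\Psi')$, where we may take $\Psi,\Psi'\in R'$ of bidegrees $(k-1,k-1)$ and $(k-1,k)$. Comparing coefficients of $w$ gives $\partial_1\Psi'=0$, so $\Psi'=0$ by Lemma \ref{lem:symbol}. Hence $g_i=\{v,\psi_i\}$ with $\psi_i=-\Psi$.

If $\psi_i$ had a pole along $v_w=0$, then $\{v,\psi_i\}$ would have a pole of order one higher, because $\{v,v_w\}\equiv v_zv_{ww}\not\equiv0$ modulo $v_w$. So $\psi_i\in R$.

\textit{Step 3: $(\psi_i)$ is a variational derivative.} By Step 2, $\gamma=-\sum_i\int\psi_i\,dv_i$. Let $\mathsf X_i=\{v_i,-\}$, and let $\mathsf L_{ij}$ be the linearization of $\psi_i$ in $v_j$. Then
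\[
0=d\gamma=-\sum_{i,j}\int(\mathsf L_{ij}\mathsf X_jc_j)(\mathsf X_ic_i).
\]
Since the $c_i$ are odd, this says that $\mathsf X_i^*(\mathsf L_{ij}-\mathsf L_{ji}^*)\mathsf X_j=0$ for all $i,j$. The ring of differential operators with coefficients in $R$ has no zero divisors, so $\mathsf L_{ij}=\mathsf L_{ji}^*$. By the Helmholtz criterion, $\psi_i=-\delta f/\delta v_i$ for some $f\in R$, and $\gamma=\int df$.
\end{proof}

\section{The determinant calculation}\label{app:det}

We compute the corank of the matrix $C$ of \eqref{eq:cartan} at $\nu=n/\hc^\vee$. This finishes the proof of Proposition \ref{prop:count}.

Suppose first that $\g$ is simply laced. Then $\hc^\vee=\hc$, every $\theta_i$ equals $\pi n/\hc$, and $C_{ij}C_{ji}=1$ for adjacent nodes. The Dynkin diagram is a tree, so $C$ is conjugate by a diagonal matrix to $2\cos(\pi n/\hc)$ minus the adjacency matrix. The adjacency matrix is symmetric, with eigenvalues $2\cos(\pi e_i/\hc)$. So the corank is the number of $i$ with $e_i\equiv\pm n\pmod{2\hc}$. By the symmetry $e\mapsto\hc-e$ of the exponents, this is the number of $i$ with $e_i\equiv n\pmod{\hc}$.

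Now suppose that the ratio of squared root lengths is $\varrho\in\{2,3\}$, and put $\theta=\pi n/(\varrho\hc^\vee)$. Then $\theta_i=\theta$ for short roots and $\theta_i=\varrho\theta$ for long roots. The matrix is tridiagonal. The product $C_{ij}C_{ji}$ is $1$ on the simple bonds, and on the multiple bond it is
\[
\beta=2\cos\theta\quad(\varrho=2),\qquad\beta=1+2\cos2\theta\quad(\varrho=3).
\]

The corank is at most one. If $\beta\neq0$, this holds because all entries next to the diagonal are nonzero. If $\beta=0$, then $C$ is block triangular and $\varrho\theta\in\pi\mathbb Z$. The block of long roots is then conjugate to plus or minus a Cartan matrix of type $A$, so it is invertible. The block of short roots has corank at most one, as before.

It remains to see when $\det C=0$. Put $u_j(\theta)=\sin((j+1)\theta)/\sin\theta$. If there are $l$ long and $l'$ short simple roots, then
\[
\det C=u_l(\varrho\theta)\,u_{l'}(\theta)-\beta\,u_{l-1}(\varrho\theta)\,u_{l'-1}(\theta).
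\]
This gives the following values.
\[
\begin{array}{c|c|c|l}
\g&(l,l')&\varrho\hc^\vee&\det C\\ \hline
B_r&(r-1,1)&4r-2&2\cos((2r-1)\theta)=2\cos(\pi n/2)\\
C_r&(1,r-1)&2r+2&2\cos((r+1)\theta)=2\cos(\pi n/2)\\
F_4&(2,2)&18&2\cos6\theta-1=2\cos(\pi n/3)-1\\
G_2&(1,1)&12&2\cos4\theta-1=2\cos(\pi n/3)-1
\end{array}
\]
For $B_r$ and $C_r$ the determinant vanishes exactly when $n$ is odd, and the exponents are $1,3,\dots,2r-1$ with $\hc=2r$. For $F_4$ and $G_2$ it vanishes exactly when $n\equiv\pm1\pmod 6$, and the exponents are $1,5,7,11$ with $\hc=12$ and $1,5$ with $\hc=6$. In every case the corank is the number of $i$ with $e_i\equiv n\pmod{\hc}$.

\end{document}
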